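\documentclass{amsart}
\usepackage{fullpage,amssymb,amsmath,hyperref}

\newcommand\CC{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\bG{{\mathbf G}}
\newcommand\bL{{\mathbf L}}
\newcommand\bP{{\mathbf P}}
\newcommand\bU{{\mathbf U}}
\newcommand\hG{{\hat G}}
\newcommand\hL{{\hat L}}
\newcommand\tX{{\widetilde X}}
\newcommand\tC{{\widetilde C}}
\newcommand\quot{/\!\!/}
\newcommand\scal[1]{\langle #1\rangle}
\DeclareMathOperator\LR{LR}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\SO{SO}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\Proj{Proj}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rema}{Remark}

\begin{document}

\title{A positive reduction rule on all faces of the Horn cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

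\begin{abstract}
A Schubert problem with $c$ solutions defines a face of the Horn cone of a
reductive group $G$. On this face the tensor product multiplicities of $G$ equal
those of a Levi subgroup if $c=1$, and Chaput and Ressayre computed the difference
if $c=2$. We give a rule without cancellation, valid for every $c$. In simply laced
type, the multiplicity is the number of orbits of an explicit subgroup of the Weyl
group on the Littlewood--Richardson set of a Levi subgroup. In the other types,
an explicit sign selects the orbits to be counted. We deduce a finite formula in
terms of folded Levi subgroups and, in simply laced type, the sharp inequalities
$m_G\leq m_L\leq c\,m_G$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a complex connected reductive group with Weyl group $W$. For a tuple
$\zeta=(\zeta_1,\dots,\zeta_n)$ of dominant weights, set
$$
m_G(\zeta)=\dim\,(V_{\zeta_1}\otimes\dots\otimes V_{\zeta_n})^G .
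$$
The tuples with $m_G(\zeta)\neq0$ span the \emph{Horn cone}, whose inequalities
come from Schubert calculus. Let $P$ be a standard parabolic subgroup with Levi
subgroup $L$. Let $v=(v_1,\dots,v_n)$ index Schubert varieties of $G/P$ whose
general translates meet in finitely many points, say $c(v)>0$ of them. The weights
$\mu_i=v_i^{-1}\zeta_i$ are dominant for $L$, and the condition
\begin{equation}\label{eq:face}
\mu_1+\dots+\mu_n\ \text{ is trivial on the connected center of }L
\end{equation}
cuts out a face of the Horn cone. The reduction problem asks for a description of
$m_G$ on this face in terms of smaller groups. When the Schubert problem has one
solution, the answer is the following.

\begin{theo}\cite{KTT,DW,Roth,Re2}\label{th:one}
If $c(v)=1$ and \eqref{eq:face} holds, then $m_G(\zeta)=m_L(\mu)$.
\end{theo}

This covers the faces containing tuples of regular weights \cite{Re1}. Chaput and
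Ressayre \cite{CR} exhibit a face to which it does not apply. For $c(v)=2$ they
prove
\begin{equation}\label{eq:CR}
m_G(\zeta)+m_G(\zeta-\theta)=m_L(\mu),
\end{equation}
where $2\theta$ is the class of the branch divisor of the Schubert problem. For
Levi-movable problems, this expresses $m_G$ as an alternating sum of values of
$m_L$. Their proof uses the structure of double covers, and they leave the case
$c(v)\geq3$ open. Our first result compares the two multiplicities for all values
of $c(v)$.

\begin{theo}\label{th:bound}
Assume that $G$ is simply laced, that $c(v)>0$ and that \eqref{eq:face} holds.
Then
\begin{equation}\label{eq:bound}
m_G(\zeta)\ \leq\ m_L(\mu)\ \leq\ c(v)\,m_G(\zeta).
\end{equation}
For $G$ of any type, \eqref{eq:bound} holds for $(2\zeta,2\mu)$.
\end{theo}

The left inequality is well known. In the right one, the constant is optimal for
each value of $c(v)$ (Section~\ref{sec:exA}), and the doubling cannot be omitted
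in type $B$ (Section~\ref{sec:exB}).

\medskip

Theorem~\ref{th:bound} comes from an exact rule. Among all nonempty Schubert
problems satisfying \eqref{eq:face} for a given $\zeta$, choose one with $P$
minimal. We then call $(P,\mu)$ a \emph{minimal reduction} of $\zeta$. Let
$\Delta_L$ be the set of simple roots of $L$, and put
\begin{equation}\label{eq:Gamma}
\Gamma=\{w\in W\ :\ w\Delta_L=\Delta_L\ \text{ and }\ w\mu_i=\mu_i
\text{ for all }i\}.
\end{equation}
The Littlewood--Richardson rule for $L$ provides a set $\LR_L(\mu)$ with
$m_L(\mu)$ elements. The group $\Gamma$ acts on this set through automorphisms of
the Dynkin diagram of $L$.

\begin{theo}\label{th:orbits}
Assume that $G$ is simply laced. Let $\zeta$ be in the Horn cone and let $(P,\mu)$
be a minimal reduction of $\zeta$. Then
$$
m_G(\zeta)=\#\big(\LR_L(\mu)/\Gamma\big).
$$
\end{theo}

No Levi-movability is assumed. In arbitrary type, one counts the orbits whose
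stabilizers are annihilated by an explicit sign (Theorem~\ref{th:main}). Counting
fixed points then writes $m_G(\zeta)$ as a signed average of multiplicities of
foldings of $L$ (Corollary~\ref{cor:fold}). This average has at most $|W|$ terms,
however large the weights are. The geometric half of the argument applies to
every branching problem $G\subset\hG$ (Theorem~\ref{th:pairs}).

\medskip

For the general linear group, $\Gamma$ permutes the blocks of $L$ that carry
identical weights, and Theorem~\ref{th:orbits} gives a product of binomial
coefficients. This case is due to Derksen and Weyman \cite{DW}, who use stable
decompositions of quiver representations, and it is the closest earlier result.
In the other types there are two new features. The group $\Gamma$ may act on a
simple factor of $L$ by an outer automorphism, and it acts on invariants with
signs. Section~\ref{sec:exD} contains a family of examples in which $\Gamma$ is
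the Weyl group of type $D_k$.

The proof has three steps. We first identify the invariants of $G$ with the
invariants of $L$ fixed by $\Gamma$. This is a restriction theorem in the spirit
of Luna and Richardson \cite{LuRi}, adapted to the dominant pairs of \cite{Re1}.
We then show that $\Gamma$ permutes Lusztig's canonical basis up to a sign. The
idea of permuting a basis of tensor invariants by diagram automorphisms comes from
Hong and Shen \cite{HS}. Finally, a parity argument shows that in simply laced
type the sign is trivial on every stabilizer.

\medskip

The saturation conjecture of Kapovich and Millson \cite{KM} predicts that, for
simply laced $G$, one has $m_G(\zeta)\neq0$ whenever $\zeta$ is in the Horn cone
and $\sum\zeta_i$ is in the root lattice. It is known in type $A$ \cite{KT}, and
type $D$ is treated in the recent preprint \cite{OAI}. Theorem~\ref{th:bound}
reduces the conjecture on every face \eqref{eq:face} to the conjecture for $L$
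(Corollary~\ref{cor:sat}). We do not prove the conjecture itself: our rule gives
no information on tuples whose only reduction has $P=G$.

\tableofcontents

\section{Main results}

\subsection{Notation}

\subsubsection{Groups}
Fix a maximal torus and a Borel subgroup $T\subset B\subset G$. We write $X(T)$
for the character group and $\Phi\supset\Phi^+\supset\Delta$ for the sets of
roots, positive roots and simple roots. For $w\in W$, set
$\Phi(w)=\Phi^+\cap w^{-1}(-\Phi^+)$. For a standard parabolic subgroup $P$ with
Levi subgroup $L\supset T$, we denote by $W_L$ the Weyl group of $L$ and by $W^P$
the set of minimal representatives of $W/W_L$. The irreducible $L$-module of
highest weight $\nu$ is $V^L_\nu$. A tuple $\zeta$ of dominant weights is in the
Horn cone if and only if $m_G(k\zeta)\neq0$ for some $k>0$.

\subsubsection{Reductions}
Let $v\in(W^P)^n$ and consider the morphism
\begin{equation}\label{eq:Pi}
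\Pi:\ Y(v)=G\times^P\prod_{i=1}^nPv_i^{-1}B/B\longrightarrow(G/B)^n,
\qquad [g,x]\longmapsto gx .
\end{equation}
By Kleiman's theorem, $\Pi$ is dominant if and only if the product of the classes
of the varieties $\overline{Bv_iP/P}$ is nonzero. If this product is $c(v)$ times
the class of a point, with $c(v)>0$, then $\Pi$ is generically finite of degree
$c(v)$.

\begin{defi}
A \emph{reduction} of $\zeta$ is a pair $(P,\mu)$ satisfying \eqref{eq:face},
where $\mu_i=v_i^{-1}\zeta_i$ for some $v\in(W^P)^n$ such that $\Pi$ is dominant.
It is \emph{minimal} if no reduction of $\zeta$ has a parabolic subgroup strictly
contained in $P$.
\end{defi}

If $\zeta$ is in the Horn cone, then $(G,\zeta)$ is a reduction, so minimal
reductions exist.

\subsubsection{Littlewood--Richardson sets}
Let $\mathcal B_L(\nu)$ be the crystal of $V^L_\nu$. We let $\LR_L(\mu)$ be the
set of highest weight elements of weight zero in
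$\mathcal B_L(\mu_1)\otimes\dots\otimes\mathcal B_L(\mu_n)$. Its cardinality is
$m_L(\mu)$.

Let $w$ belong to the group $\Gamma$ of \eqref{eq:Gamma}. There is a unique
permutation of $\mathcal B_L(\mu_i)$ that fixes the highest weight element and
conjugates $\tilde f_\alpha$ to $\tilde f_{w\alpha}$ for all $\alpha\in\Delta_L$.
Acting on all the factors at once, we obtain an action of $\Gamma$ on
$\LR_L(\mu)$.

\subsubsection{Signs}
For $w\in W$ and $\nu\in X(T)$, set
\begin{equation}\label{eq:eps}
\varepsilon_w(\nu)=
(-1)^{\sum_{\gamma\in\Phi(w)}\min(0,\scal{\nu,\gamma^\vee})} .
\end{equation}
For $w\in\Gamma$, set $\varepsilon(w)=\varepsilon_w(\mu_1+\dots+\mu_n)$. We say
that an orbit of $\Gamma$ in $\LR_L(\mu)$ is \emph{even} if $\varepsilon(w)=1$
for every $w\in\Gamma$ that fixes a point of this orbit.

\subsection{The rule for tensor products}

\begin{theo}\label{th:main}
Let $\zeta$ be in the Horn cone of $G$ and let $(P,\mu)$ be a minimal reduction
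of $\zeta$.
\begin{enumerate}
\item The multiplicity $m_G(\zeta)$ is the number of even orbits of $\Gamma$ in
$\LR_L(\mu)$.
\item If $G$ is simply laced, or if every $\zeta_i$ belongs to $2X(T)$, then all
the orbits are even.
\end{enumerate}
\end{theo}

This contains Theorem~\ref{th:orbits}. To turn it into a closed formula, fix
$w\in\Gamma$ and an orbit $O$ of $w$ in $\Delta_L$. The subdiagram $O$ is a forest
with a transitive group of automorphisms. Hence it is a union of components of
type $A_1$, or a union of components of type $A_2$. Put
\begin{equation}\label{eq:alphaO}
\alpha_O=\sum_{\alpha\in O}\alpha\ \text{ in the first case},\qquad
\alpha_O=2\sum_{\alpha\in O}\alpha\ \text{ in the second}.
\end{equation}
The $\alpha_O$ are the simple roots of a root system. Let $L_w$ be the
corresponding simply connected semisimple group. By orthogonal projection, each
$\mu_i$ defines a dominant weight of $L_w$.

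\begin{coro}\label{cor:fold}
In the setting of Theorem~\ref{th:main},
$$
m_G(\zeta)=\frac1{|\Gamma|}\sum_{w\in\Gamma}\varepsilon(w)\,m_{L_w}(\mu).
$$
If $G$ is simply laced, the signs may be omitted.
\end{coro}

\subsection{General branching problems}

Let $G\subset\hG$ be connected reductive groups, with compatible maximal tori
$T\subset\hat T$ and Borel subgroups. We have no canonical basis of invariants in
this generality, but the reduction to a finite group remains true.

\begin{theo}\label{th:pairs}
Let $\zeta$ and $\hat\zeta$ be dominant weights of $G$ and $\hG$ such that
$(V_{k\zeta}\otimes V_{k\hat\zeta})^G\neq0$ for some $k>0$. There exist a torus
$S\subset T$, with centralizers $L\subset G$ and $\hL\subset\hG$, and an
irreducible $L\times\hL$-submodule
$$
E=V^L_\mu\otimes V^{\hL}_{\hat\mu}\ \subset\ (V_\zeta\otimes V_{\hat\zeta})^S,
$$
generated by an extremal weight vector, with the following properties.
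\begin{enumerate}
\item The closed $L\times\hL$-orbit in $\PP(E)$ has a stable point for $L/S$.
\item Let $N$ be the stabilizer of $E$ in $N_G(S)$. Then $N/L$ is finite and
$$
\dim\,(V_\zeta\otimes V_{\hat\zeta})^G=\dim\,(E^L)^{N/L}.
$$
\end{enumerate}
\end{theo}

\section{Preliminaries in Invariant Theory}\label{sec:git}

In this section $\bG$ is either $G^n$ or $G\times\hG$, and $G$ is embedded
diagonally in $\bG$. Let $V$ be an irreducible $\bG$-module and let
$X\subset\PP(V)$ be the closed orbit. A tilde denotes an affine cone. The cone
$\tX$ is normal, and the degree one part of $\CC[\tX]$ is $V^*$.

\subsection{Reduction data}

Let $S\subset T$ be a torus, with centralizers $L\subset G$ and $\bL\subset\bG$.
Let $\tau$ be a one-parameter subgroup of $S$ whose centralizer in $\bG$ is $\bL$.
It defines the parabolic subgroup $\bP(\tau)=\bU\bL$ of elements $g$ such that
$\tau(t)g\tau(t)^{-1}$ has a limit as $t\to0$. The irreducible components of $X^S$
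are disjoint, and they are the $\bL$-orbits of the extremal weight lines. Let $C$
be one of them and set $C^+=\bP(\tau)C$.

\begin{defi}
The triple $(S,\tau,C)$ is a \emph{datum} for $(G,X)$ if $S$ acts trivially on
$\tC$ and $G\cdot C^+$ is dense in $X$. It is \emph{stable} if $C$ has a stable
point for $L/S$. This means that some nonzero $x\in\tC$ has a closed $L$-orbit and
satisfies $L_x^\circ=S$.
\end{defi}

We use the following theorem of Luna \cite{Luna}. For a reductive subgroup $S$ of
$G$, the morphism $V^S\quot N_G(S)\to V\quot G$ is finite. Moreover, for
$x\in V^S$, the orbit $Gx$ is closed if and only if $N_G(S)x$ is closed. In our
case $L$ has finite index in $N_G(S)$, so both assertions hold with $L$ in place
of $N_G(S)$.

\begin{lemma}\label{lem:finite}
For every datum, the morphism $\varphi:\tC\quot L\to\tX\quot G$ is finite and
surjective. In particular, $X$ has a semistable point for $G$ if and only if $C$
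has a semistable point for $L$.
\end{lemma}

\begin{proof}
Finiteness follows from Luna's theorem, since $\tC$ is closed in $V^S$. If $x$
lies in the cone over $C^+$, then $\tau(t)x$ tends to a point of $\tC$ as $t\to0$.
Thus a $G$-invariant function that vanishes on $\tC$ vanishes on the cone over
$G\cdot C^+$, and is zero. So $\varphi$ is dominant, hence surjective. The two
quotients have the same dimension, which gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:trans}
Let $(S,\tau,C)$ be a datum for $(G,X)$ and let $(S',\sigma,C')$ be a datum for
$(L,C)$, with $S\subset S'$. Then $(S',k\tau+\sigma,C')$ is a datum for $(G,X)$
when $k$ is large.
\end{lemma}

\begin{proof}
Let $\bP'\subset\bL$ be the parabolic subgroup defined by $\sigma$. For large $k$,
the centralizer of $k\tau+\sigma$ in $\bG$ is that of $S'$, and
$\bP(k\tau+\sigma)=\bU\bP'$. The set $L\bU\bP'C'=\bU L\bP'C'$ is dense in
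$\bU C=C^+$. Hence $G\cdot\bU\bP'C'$ is dense in $X$.
\end{proof}

\begin{lemma}\label{lem:refine}
Assume that $X$ has a semistable point. If a datum $(S,\tau,C)$ is not stable,
then $(L,C)$ has a datum $(S',\sigma,C')$ with $S\subsetneq S'$ and $\sigma$
dominant for $L$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:finite}, a general $x\in\tC$ is semistable. It is not stable, so
the Hilbert--Mumford criterion gives a one-parameter subgroup $\sigma$ of $L$, not
contained in $S$, such that $\sigma(t)x$ has a limit. The limit is nonzero because
$x$ is semistable. After translating $x$ by $L$, we may assume that $\sigma$ is a
dominant one-parameter subgroup of $T$. The limit then lies in the cone over a
component $C'$ of $C^\sigma$, and $\sigma$ acts trivially on this cone.

There are only countably many pairs $(\sigma,C')$. So for one of them the
$L$-translates of the attracting set of $C'$ are dense in $C$. Take for $S'$ the
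torus generated by $S$ and the image of $\sigma$.
\end{proof}

\subsection{A restriction theorem}

\begin{prop}\label{prop:restr}
Let $(S,\tau,C)$ be a stable datum and let $N$ be the stabilizer of $C$ in
$N_G(S)$. Restriction of functions is an isomorphism of graded rings
$$
\CC[\tX]^G\ \xrightarrow{\ \sim\ }\ \CC[\tC]^N .
$$
\end{prop}

\begin{proof}
By Lemma~\ref{lem:finite}, $\tC\quot N\to\tX\quot G$ is a finite surjective
morphism of irreducible varieties. Its target is normal, so it is enough to show
that it is generically injective.

The stable points of $\tC$ form the preimage of a dense open subset of
$\tC\quot L$. Since $\varphi$ is finite, its general fiber is contained in this
open subset. So let $x,x'\in\tC$ be stable points with the same image in
$\tX\quot G$. By Luna's theorem their $G$-orbits are closed, and therefore $x'=gx$
for some $g\in G$.

A torus of $G_x$ containing $S$ lies in $L_x^\circ=S$. Hence $S$ is a maximal
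torus of $G_x$, and likewise of $G_{x'}$. The tori $S$ and $gSg^{-1}$ are thus
conjugate in $G_{x'}$, and we may assume that $g$ normalizes $S$. Then $g$
permutes the components of $X^S$. As $gC$ meets $C$, we obtain $g\in N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pairs}]
The trivial torus, with $C=X$, defines a datum. By Lemmas~\ref{lem:trans}
and~\ref{lem:refine}, a datum whose torus has maximal dimension is stable. Let $E$
be the span of $\tC$ for such a datum, and apply Proposition~\ref{prop:restr} in
degree one.
\end{proof}

\section{Preliminaries on canonical bases and signs}

In this section $L$ is a standard Levi subgroup of $G$. We fix $L$-dominant
weights $\mu_i\in W\zeta_i$ satisfying \eqref{eq:face}, and define $\Gamma$ by
\eqref{eq:Gamma}.

\subsection{Extremal vectors}

Choose Chevalley generators $e_\alpha,f_\alpha$ for $\alpha\in\Delta$. The
elements $n_\alpha=\exp(-e_\alpha)\exp(f_\alpha)\exp(-e_\alpha)$ satisfy the braid
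relations, so reduced words define a representative $n_w\in N_G(T)$ of each
$w\in W$. If $\alpha$ and $w\alpha$ are both simple, then
\begin{equation}\label{eq:pin}
\Ad(n_w)e_\alpha=e_{w\alpha},\qquad \Ad(n_w)f_\alpha=f_{w\alpha};
\end{equation}
see \cite[\S9.3]{Springer}. For each dominant weight $\lambda$, fix a highest
weight vector $x_\lambda\in V_\lambda$. The vector $x_{u\lambda}=n_ux_\lambda$
depends only on $u\lambda$. This defines $x_\nu$ for every $\nu\in X(T)$.

\begin{lemma}\label{lem:sign}
We have $n_wx_\nu=\varepsilon_w(\nu)\,x_{w\nu}$. The restriction of
$\varepsilon_w$ to the fixed subgroup $X(T)^w$ is a homomorphism.
\end{lemma}

\begin{proof}
Let $\alpha$ be simple and set $k=\scal{\nu,\alpha^\vee}$. If $k\geq0$, then
$n_\alpha x_\nu=x_{s_\alpha\nu}$. If $k<0$, the relation
$n_\alpha^2=\alpha^\vee(-1)$ gives $n_\alpha x_\nu=(-1)^kx_{s_\alpha\nu}$. Along a
reduced word for $w$, the successive values of $k$ are the integers
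$\scal{\nu,\gamma^\vee}$ with $\gamma\in\Phi(w)$. This proves the formula.

Let $G_0$ be generated by $T$ and the root subgroups whose coroots vanish on
$X(T)^w$. The pointwise stabilizer in $W$ of a set of weights is generated by the
reflections that it contains, so $n_w\in G_0$. Each $\nu\in X(T)^w$ extends
uniquely to a character of $G_0$, and $G_0$ acts on the extremal vector $x_\nu$ by
this character. Thus $\varepsilon_w(\nu)=\nu(n_w)$, and the second assertion
follows.
\end{proof}

\subsection{The action on coinvariants}

We identify $V^L_{\mu_i}$ with the $L$-submodule of $V_{\zeta_i}$ generated by
$x_{\mu_i}$. Set $E=V^L_{\mu_1}\otimes\dots\otimes V^L_{\mu_n}$, and let $E_L$ be
its space of coinvariants. For $w\in\Gamma$, the element $n_w$ normalizes $L$ and
preserves $E$. Since $T$ acts trivially on $E_L$, we obtain a representation of
$\Gamma$ on $E_L$.

\begin{prop}\label{prop:basis}
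The space $E_L$ has a basis $(y_b)_{b\in\LR_L(\mu)}$ such that
$w\cdot y_b=\varepsilon(w)\,y_{wb}$ for all $w\in\Gamma$.
\end{prop}

\begin{proof}
By \eqref{eq:face}, the connected center of $L$ acts trivially on $E$. So $E_L$ is
the space of coinvariants of the derived subgroup of $L$. Lusztig's canonical
basis of the tensor product $E$ is indexed by
$\mathcal B_L(\mu_1)\otimes\dots\otimes\mathcal B_L(\mu_n)$. The elements indexed
by $\LR_L(\mu)$ project to a basis $(y_b)$ of the coinvariants
\cite[\S\S27.2--27.3]{Lusztig}.

Let $w\in\Gamma$. Let $\sigma_w$ be the automorphism of $V^L_{\mu_i}$ that fixes
$x_{\mu_i}$ and conjugates $e_\alpha,f_\alpha$ to $e_{w\alpha},f_{w\alpha}$. We
use the same symbol for the tensor product of these automorphisms. At the quantum
level, a diagram automorphism preserves the coproduct, the bar involution, the
quasi-$R$-matrix and the canonical bases of the factors. These determine the
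canonical basis of $E$. Hence $\sigma_wy_b=y_{wb}$.

By \eqref{eq:pin} and Lemma~\ref{lem:sign}, $n_w$ acts on $V^L_{\mu_i}$ as
$\varepsilon_w(\mu_i)\sigma_w$. The same lemma gives
$\prod_i\varepsilon_w(\mu_i)=\varepsilon(w)$.
\end{proof}

\subsection{Signs in simply laced type}

The sign $\varepsilon$ need not be trivial in simply laced type. The next two
lemmas show that it is trivial on the elements of $\Gamma$ that have a fixed
point. Recall the roots $\alpha_O$ from \eqref{eq:alphaO}.

\begin{lemma}\label{lem:fixed}
If $w\in\Gamma$ fixes an element of $\LR_L(\mu)$, then $\mu_1+\dots+\mu_n$ is an
integral combination of the $\alpha_O$.
\end{lemma}

\begin{proof}
This also follows from \cite{NS}. It suffices to prove that
$\mu_i-\operatorname{wt}(b)$ is such a combination for every
$b\in\mathcal B_L(\mu_i)$ fixed by $w$. We argue by induction on the height of
$\mu_i-\operatorname{wt}(b)$.

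If $b$ is not the highest weight element, choose an orbit $O$ containing a root
$\alpha$ with $\tilde e_\alpha b\neq0$. Let $b'$ be the highest weight element of
the connected component of $b$ for the operators indexed by $O$. It is fixed by
$w$. Hence
$\operatorname{wt}(b')-\operatorname{wt}(b)=k\sum_{\alpha\in O}\alpha$ for some
integer $k>0$. It remains to see that $k$ is even if $O$ has a component
$\{\alpha,\alpha'\}$ of type $A_2$.

Some power of $w$ exchanges $\alpha$ and $\alpha'$. So $b$ has the same string
parameters $(p,q,r)$ for the two words $(\alpha,\alpha',\alpha)$ and
$(\alpha',\alpha,\alpha')$. The transition map between them is
$$
(p,q,r)\longmapsto\big(\max(r,q-p),\ p+r,\ \min(p,q-r)\big);
$$
see \cite[\S2]{Littelmann}. Its fixed points satisfy $q=p+r$ and $p=r$. Therefore
$k=q=2p$.
\end{proof}

\begin{lemma}\label{lem:parity}
Assume that $G$ is simply laced. Then $\varepsilon_w(\alpha_O)=1$ for every
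$w\in\Gamma$ and every orbit $O$ of $w$ in $\Delta_L$.
\end{lemma}

\begin{proof}
If $O$ has components of type $A_2$, then $\alpha_O\in2X(T)$ and there is nothing
to prove. Assume that the roots of $O$ are pairwise orthogonal. Normalize the
invariant scalar product so that all roots have square length $2$.

The element $w$ preserves the positive roots of $L$ and normalizes $W_L$. So
$\Phi(w)$ contains no root of $L$ and is stable under $W_L$. The quadratic form
$$
Q(x)=\frac12\sum_{\gamma\in\Phi(w)}(x,\gamma)^2
$$
is therefore $W_L$-invariant. The product of the reflections in the roots of $O$
sends $\alpha_O$ to $-\alpha_O$. Hence $Q(\alpha_O)$ is the sum of the squares of
the negative numbers among the $(\alpha_O,\gamma)$, and
$\varepsilon_w(\alpha_O)=(-1)^{Q(\alpha_O)}$. Orthogonal roots of $L$ are
orthogonal for every $W_L$-invariant form. Thus
\begin{equation}\label{eq:Q}
Q(\alpha_O)=\sum_{\alpha\in O}Q(\alpha),\qquad
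Q(\alpha)=\#\{\gamma\in\Phi(w)\,:\,(\alpha,\gamma)=1\}.
\end{equation}

For a simple root $\alpha$, let
$A(\alpha)=\{\gamma\in\Phi:(\alpha,\gamma)=1\}$. The involution
$\iota:\gamma\mapsto\alpha-\gamma$ divides $A(\alpha)$ into pairs. Since $\alpha$
is simple, each pair has one positive and one negative member. For $\alpha\in O$,
the element $w$ maps the pairs of $A(\alpha)$ to those of $A(w\alpha)$. By
\eqref{eq:Q}, it reverses the signs in exactly $Q(\alpha)$ pairs. Now fix
$\alpha\in O$ and set $u=w^{|O|}$. The number of pairs of $A(\alpha)$ reversed by
$u$ is congruent to $Q(\alpha_O)$ modulo $2$. A permutation that preserves the
pairs and reverses none of them is even. Consequently $\varepsilon_w(\alpha_O)$ is
the signature of $u$ acting on $A(\alpha)$.

Since $u$ fixes $\alpha$, it is a product of reflections $s_\delta$ with
$(\delta,\alpha)=0$. Such a reflection commutes with $\iota$. Moreover
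$s_\delta\gamma\neq\iota\gamma$ for all $\gamma\in A(\alpha)$, because
$\gamma-s_\delta\gamma$ has square length $0$ or $2$, whereas
$\gamma-\iota\gamma$ has square length $6$. So $\iota$ acts freely on the set of
transpositions of $s_\delta$, and $s_\delta$ is an even permutation of
$A(\alpha)$. Hence so is $u$.
\end{proof}

\section{Proof of the main theorems}

\subsection{Reductions and data}\label{sec:dictionary}

We apply Section~\ref{sec:git} to $\bG=G^n$ and
$V=V_{\zeta_1}\otimes\dots\otimes V_{\zeta_n}$. Let $P$ be a standard parabolic
subgroup and let $S$ be the connected center of $L$. Let $\tau$ be a one-parameter
subgroup of $S$ defining $P$. The components of $X^S$ are indexed by the tuples
$\mu$ of $L$-dominant weights $\mu_i\in W\zeta_i$: the component $C_\mu$ is the
$L^n$-orbit of the line through $x_{\mu_1}\otimes\dots\otimes x_{\mu_n}$.

The pair $(P,\mu)$ is a reduction of $\zeta$ if and only if $(S,\tau,C_\mu)$ is a
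datum. Indeed, \eqref{eq:face} says that $S$ acts trivially on $\tC_\mu$, and the
preimage of $C_\mu^+$ in $(G/B)^n$ is the finite union of the orbits
$\prod_iPv_i^{-1}B/B$ with $v_i\in W^P$ and $v_i^{-1}\zeta_i=\mu_i$. We call the
reduction \emph{stable} if this datum is stable. Stability depends only on $L$ and
$\mu$.

\begin{lemma}\label{lem:minimal}
If $\zeta$ is in the Horn cone, then every minimal reduction of $\zeta$ is stable.
\end{lemma}

\begin{proof}
Suppose that a reduction $(P,\mu)$ is not stable. Lemmas~\ref{lem:refine}
and~\ref{lem:trans} give a datum $(S',\tau',C')$ with $S\subsetneq S'$, where
$\tau'$ defines a standard parabolic subgroup $P'\subset P$. The torus $S'$ is not
central in $L$, so $P'\neq P$. Let $L'$ be the Levi subgroup of $P'$. Its
connected center acts on $\tC'$ by a character. This character is trivial, since
$C'$ has an $L'$-semistable point by Lemma~\ref{lem:finite}. We obtain a reduction
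with parabolic subgroup $P'$, so $(P,\mu)$ is not minimal.
\end{proof}

\subsection{Proof of the rule}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We prove the theorem for every stable reduction $(P,\mu)$, which suffices by
Lemma~\ref{lem:minimal}. The cosets of $L$ in $N_G(S)=N_G(L)$ are represented by
the $n_w$ with $w\Delta_L=\Delta_L$. For such $w$ the weights $w\mu_i$ are
$L$-dominant, and $n_wC_\mu=C_{w\mu}$. Hence the group $N$ of
Proposition~\ref{prop:restr} satisfies $N/L\simeq\Gamma$. In degree one, that
proposition reads
$$
(V^*)^G\simeq\big((E_L)^*\big)^\Gamma .
$$
By Proposition~\ref{prop:basis}, the representation $E_L$ of $\Gamma$ is a direct
sum indexed by the orbits of $\Gamma$ in $\LR_L(\mu)$. The summand attached to the
orbit of $b$ is induced from the character $\varepsilon$ of the stabilizer of $b$.
It has a one-dimensional space of invariant linear forms if this character is
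trivial, and none otherwise. This proves (1).

Assume that $G$ is simply laced and that $w\in\Gamma$ has a fixed point. By
Lemma~\ref{lem:fixed}, $\sum\mu_i$ lies in the subgroup of $X(T)^w$ generated by
the $\alpha_O$. By Lemmas~\ref{lem:sign} and~\ref{lem:parity}, $\varepsilon_w$ is
trivial on this subgroup. Hence $\varepsilon(w)=1$. Finally, if all the $\zeta_i$
are in $2X(T)$, then $\varepsilon$ is trivial by \eqref{eq:eps}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fold}]
By the previous proof, $m_G(\zeta)$ is the average over $\Gamma$ of the traces of
$\varepsilon(w)\sigma_w$ on $E_L$. For a simple group, Hong and Shen \cite{HS}
prove that the trace of a diagram automorphism on the invariants of a tensor
product, whose highest weights it fixes, is the dimension of the corresponding
space of invariants for the folded group. In general, $E_L$ is a tensor product
over the simple factors of $L$. A cycle of $k$ factors under $w$ contributes the
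trace of $\sigma_w^k$ on one of them. Hence the trace of $\sigma_w$ is
$m_{L_w}(\mu)$, which proves the formula. This trace is also the number of fixed
points of $w$. So in simply laced type it vanishes when $\varepsilon(w)=-1$.
\end{proof}

\subsection{Comparison with the Schubert coefficient}

\begin{proof}[Proof of Theorem~\ref{th:bound}]
We may assume that $G$ is simply laced or that all the $\zeta_i$ are in $2X(T)$.
The pair $(P,\mu)$ is a reduction of $\zeta$. By Lemma~\ref{lem:finite}, $\zeta$
is in the Horn cone of $G$ if and only if $\mu$ is in that of $L$. We assume this,
since otherwise both multiplicities vanish.

Choose a minimal reduction of $\mu$ for the group $L$, with Levi subgroup $M$ and
weights $\nu$. It is stable by Lemma~\ref{lem:minimal}. By Lemma~\ref{lem:trans},
it also gives a stable reduction of $\zeta$ for the group $G$. Let
$\Gamma_L\subset\Gamma_G$ be the groups attached to $(M,\nu)$ by \eqref{eq:Gamma},
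in $W_L$ and in $W$ respectively. Theorem~\ref{th:main}, proved above for stable
reductions, gives
\begin{equation}\label{eq:two}
m_L(\mu)=\#\big(\LR_M(\nu)/\Gamma_L\big),\qquad
m_G(\zeta)=\#\big(\LR_M(\nu)/\Gamma_G\big).
\end{equation}
We must show that an orbit of $\Gamma_G$ contains at most $c(v)$ orbits of
$\Gamma_L$.

Consider the graded domains
$$
R_G=\CC[\tX]^G\ \subset\ R_L=\CC[\tC_\mu]^L\ \subset\ R_M=\CC[\tC_\nu]^M,
$$
and let $K_G\subset K_L\subset K_M$ be the function fields of their projective
spectra. By Proposition~\ref{prop:restr}, $K_G$ and $K_L$ are the fixed fields of
$\Gamma_G$ and $\Gamma_L$ in $K_M$. Let $\Gamma_0$ be the kernel of the action of
$\Gamma_G$ on $K_M$. Then
$$
e:=[K_L:K_G]=[\Gamma_G:\Gamma_L\Gamma_0].
$$
An element of $\Gamma_0$ fixes all the ratios of elements of degree one of $R_M$,
so it acts in degree one by a scalar. By Proposition~\ref{prop:basis}, it acts
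trivially on $\LR_M(\nu)$. Hence an orbit of $\Gamma_G$ contains at most $e$
orbits of $\Gamma_L$. We now prove that $e$ divides $c(v)$.

Let $K$ be the function field of $(G/B)^n$. We claim that $K_G$ is algebraically
closed in $K$. Let $f\in K$ be algebraic over $K_G$. Since $K$ is purely
transcendental over $\CC(X)$, we have $f\in\CC(X)$. There is a nonzero homogeneous
$a\in R_G$ such that $af$ is integral over $R_G$. Then $af\in\CC[\tX]$, by
normality. The $G$-orbit of $af$ is finite and $G$ is connected, so $af\in R_G$.
Thus $f\in K_G$, as claimed.

Projecting $(G/B)^n$ to $X$ and taking the limit under $\tau$ defines a surjection
$\prod_iPv_i^{-1}B/B\to C_\mu$, equivariant for $P\to L$. It induces a dominant
rational map from $Y(v)$ to $\Proj R_L$. Invariants of $G$ are unchanged by taking
the limit, so this map is compatible with $\Pi$ over $\Proj R_G$. Hence
$\CC(Y(v))$ contains the compositum $KK_L$. By the claim, the minimal polynomial
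of a primitive element of $K_L$ over $K_G$ remains irreducible over $K$. So
$[KK_L:K]=e$, and this degree divides $[\CC(Y(v)):K]=c(v)$.
\end{proof}

\begin{rema}
When $G$ is simply laced and $c(v)=2$, comparing \eqref{eq:two} with \eqref{eq:CR}
gives a meaning to the correction term of \cite{CR}: the multiplicity
$m_G(\zeta-\theta)$ counts the orbits of $\Gamma_G$ that split into two orbits of
$\Gamma_L$.
\end{rema}

\begin{coro}\label{cor:sat}
Let $G$ be simply laced. Let $\zeta$ be a point of the Horn cone satisfying
\eqref{eq:face} for some $v$ with $c(v)>0$, and assume that $\sum\zeta_i$ is in
the root lattice. If the saturation conjecture holds for $L$, then
$m_G(\zeta)\neq0$.
\end{coro}

\begin{proof}
By Lemma~\ref{lem:finite}, $\mu$ is in the Horn cone of $L$. The weight
$\sum\mu_i$ lies in the root lattice of $G$ and in the span of $\Delta_L$, hence
in the root lattice of $L$. So $m_L(\mu)\neq0$, and \eqref{eq:bound} applies.
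\end{proof}

\section{Examples}

\subsection{Type $A$}\label{sec:exA}

For a general linear group, suppose that the blocks of a minimal reduction fall
into classes of $k_j$ blocks with identical weights. Let $m_j$ be the multiplicity
for one block of the $j$th class. Then $\Gamma$ is a product of symmetric groups,
and Theorem~\ref{th:orbits} becomes the formula of \cite{DW}:
$$
m_G(\zeta)=\prod_j\binom{m_j+k_j-1}{k_j}.
$$

Take $G=\GL_{2k}$ with $k\geq2$, and $n=4$. Let each $\zeta_i$ have $k$ entries
$a$ and $k$ entries $-a$, where $a>0$. A point of $X$ is a quadruple of $k$-planes
in $\CC^{2k}$. Diagonalizing its cross-ratio splits a general quadruple into $k$
quadruples of lines in $\CC^2$. This is a stable reduction to $\GL_2^k$, in which
each block has multiplicity $m=2a+1$. The $k$ summands are the only $2$-planes
meeting all four subspaces. So we also have a Schubert problem with $c(v)=k$ and
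$L=\GL_2\times\GL_{2k-2}$, for which \eqref{eq:face} holds. We find
$$
\frac{m_L(\mu)}{m_G(\zeta)}
=m\binom{m+k-2}{k-1}\Big/\binom{m+k-1}{k}=\frac{km}{m+k-1}.
$$
This ratio tends to $k$ as $a$ grows. Hence the constant in \eqref{eq:bound}
cannot be lowered.

\subsection{A family in type $D$}\label{sec:exD}

Let $G=\SO_{6k}$, $n=3$ and $\zeta_i=a(\epsilon_1+\dots+\epsilon_{2k})$ with
$a>0$. A point of $X$ is a triple $(A_1,A_2,A_3)$ of isotropic subspaces of
dimension $2k$. For a general triple, $\CC^{6k}=A_1\oplus A_2\oplus A_3$, and the
quadratic form identifies both $A_2$ and $A_3$ with $A_1^*$. The pairing of $A_2$
with $A_3$ is then a general bilinear form on $A_1^*$. Such a form is an
orthogonal sum of $k$ blocks
$\left(\begin{smallmatrix}0&1\\t&0\end{smallmatrix}\right)$. Accordingly,
$\CC^{6k}$ is an orthogonal sum of $k$ spaces $U\oplus U^*$ with $\dim U=3$. In
each of them, $A_i$ is given by a complete flag of $U$.

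Since three general flags of $\CC^3$ are stable, we obtain a stable reduction to
$L=\GL_3^k$, with weights $(a,0,-a)$ on every block. The group $\Gamma$ permutes
the blocks and exchanges $U$ with $U^*$ in an even number of them. It is the Weyl
group of type $D_k$. The Littlewood--Richardson set of one block has $a+1$
elements. The diagram automorphism fixes $m_{\SL_2}(a,a,a)$ of them, that is, one
if $a$ is even and none if $a$ is odd. An orbit of the full group of signed
permutations splits into two orbits of $\Gamma$ exactly when it does not involve
the fixed element. Therefore
$$
m_{\SO_{6k}}(\zeta)=\binom{k+\lfloor a/2\rfloor}{k}
+\binom{k+\lfloor (a-1)/2\rfloor}{k}.
$$
For $a=1$ we recover the two invariants of $(\wedge^{2k}\CC^{6k})^{\otimes3}$,
given by contraction and by the exterior product.

\subsection{An example in type $B$}\label{sec:exB}

Let $G=\SO_5$, $n=3$ and $\zeta_i=a_i\epsilon_1$, where $a_1,a_2,a_3$ satisfy the
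strict triangle inequalities. Three general isotropic lines span a nondegenerate
subspace of dimension three. This gives a stable reduction to
$L=\SO_2\times\SO_3$, with $\mu_i=a_i\epsilon_2$. The corresponding Schubert
problem intersects the three-dimensional quadric with three tangent hyperplanes,
so $c(v)=2$.

The set $\LR_L(\mu)$ has one element, and $\Gamma$ is generated by the reflection
$s$ in $\epsilon_1$. We have
$\Phi(s)=\{\epsilon_1,\epsilon_1-\epsilon_2,\epsilon_1+\epsilon_2\}$, so
$\varepsilon(s)=(-1)^{a_1+a_2+a_3}$. Thus $m_G(\zeta)$ is $1$ if $a_1+a_2+a_3$ is
even and $0$ otherwise, while $m_L(\mu)=1$. The evenness condition of
Theorem~\ref{th:main} and the doubling in Theorem~\ref{th:bound} are therefore
both needed.

\end{document}
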